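\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\title[A converse to phase separation]{A converse to phase separation for nonlinear Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For almost every choice of the potentials, every segregated state of a cubic Schr\"odinger system with any number of components is a limit of positive solutions as the repulsion tends to infinity. No symmetry, minimality or smoothness of the interface is required. For two components, the same holds for every nondegenerate sign-changing solution of the limit equation. If its nodal set is regular and compact and its linearization is invertible, the approximating solution is locally unique and has the same Morse index.
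\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the positive solutions, for large $\Lambda$, of the system
\beq\label{S}
-\Delta u_i+V_i(x)u_i=\mu_iu_i^3-\Lambda u_i\sum_{j\ne i}a_{ij}u_j^2\ \hbox{ in }\Omega,\qquad u_i\in H^1_0(\Omega),\quad i=1,\dots,d.
\eeq
Here $d\ge2$, $n\in\{2,3\}$, and $\Omega$ is a connected open subset of $\R^n$, possibly the whole space. We assume that $\mu_i>0$ and $a_{ij}=a_{ji}>0$, and that the potentials $V_i\in C^1(\Omega)$ are bounded, with $V_0:=\min_i\inf V_i>0$. Solutions of \eqref{S} give standing waves of a mixture of $d$ Bose--Einstein condensates whose species repel each other.

Two kinds of segregated solutions occur. In the first kind, each component is close to a sum of distant copies of a ground state. Such solutions were built for radial potentials by Peng \& Wang \cite{PW} when $d=2$, and by Pistoia \& Vaira \cite{PV} when $d\geq3$ and the interspecies forces are weak. Li, Wei \& Wu \cite{LWW} then removed the smallness of the forces.

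In the second kind, a large $\Lambda$ pushes the components apart, and they meet along a free interface. To describe the limit, set $H:=H^1_0(\Omega)^d$, $f_i(s):=\mu_is^3-V_i(x)s$ and
$$\Sigma:=\{Z\in H:\ Z_i\ge0,\ Z_iZ_j=0\hbox{ if }i\ne j\},\qquad \hat z_i:=z_i-\sum_{j\ne i}z_j.$$
Following Conti, Terracini \& Verzini \cite{CTV}, we call $U\in\Sigma$ a \emph{segregated state}, or just a \emph{state}, if for every $i$, in the sense of distributions,
\beq\label{state}
-\Delta U_i\le f_i(U_i),\qquad -\Delta\hat U_i\ge f_i(U_i)-\sum_{j\ne i}f_j(U_j).
\eeq
A state is \emph{full} if none of its components vanishes identically. For $d=2$ the states are the pairs $(W^+,W^-)$, where $W\in H^1_0(\Omega)$ solves
\beq\label{W}
-\Delta W=f_1(W^+)-f_2(W^-).
\eeq
For $d\ge3$ the interface may have multiple junctions, and there is no such scalar equation.

The passage from \eqref{S} to \eqref{state} is well understood: as $\Lambda\to\infty$, bounded families of positive solutions converge, along subsequences, to states \cite{NTTV1,TT,DWZ,SZ,STTZ}. We study the opposite direction. We say that a full state $U$ \emph{persists} if for all large $\Lambda$ there is a positive solution $u_\Lambda$ of \eqref{S}, and $u_\Lambda\to U$ in $H$.

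Much less is known about persistence. In the radial setting, Wei \& Weth \cite{WW} and Terracini \& Verzini \cite{TV} found solutions converging to the nodal parts of radial sign-changing solutions, and Casteras \& Sourdis \cite{CS} continued nondegenerate radial solutions of \eqref{W}. Still for two species, Noris, Tavares, Terracini \& Verzini \cite{NTTV2} proved the convergence of minimax levels, and Dancer \cite{D} studied the converse problem by topological methods. Kowalczyk, Pistoia \& Vaira \cite{KPV} treated smooth nondegenerate interfaces in planar domains by gluing. This leaves two questions.
\begin{itemize}
\item[(Q1)] Do segregated states persist when there are three or more species and no symmetry?
\item[(Q2)] For two species, does a given non-radial sign-changing solution of \eqref{W} persist? If so, how many solutions of \eqref{S} converge to it?
\end{itemize}
The existence part of (Q2) in $\R^n$ was recently raised, for a wider class of couplings, by Esposito, Figueroa, Pistoia \& Vaira \cite[(Q1)]{EFPV}. Their construction does not cover the coupling in \eqref{S}.

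Fix functions $\zeta_j\in C_c^\infty(\Omega)$, $j\ge1$, such that $\sum_j\|\zeta_j\|_{C^1}<V_0/2$ and no nonzero locally integrable function is orthogonal to all of them. For a finite or bounded sequence $c$ put $q_c:=\sum_jc_j\zeta_j$. We give $[-1,1]^{\mathbb N}$ the product of the uniform probability measures. Our main result answers (Q1).

\begin{theorem}\label{main}
Let $d\ge2$.
\begin{itemize}
\item[(i)] For almost every $\omega\in[-1,1]^{\mathbb N}$, every full state for the potentials $V_i+q_\omega$ persists, and is isolated in $H$ among the states.
\item[(ii)] Let $U$ be any full state for the potentials $V_i$. There are $m\in\mathbb N$ and $c_\Lambda\in\R^m$, with $c_\Lambda\to0$, such that for large $\Lambda$ the system with potentials $V_i+q_{c_\Lambda}$ has a positive solution $u_\Lambda$, and $u_\Lambda\to U$ in $H$.
\end{itemize}
\end{theorem}

Thus, for almost every potential, the inequalities \eqref{state} are the only obstruction to being a limit of positive solutions. For example, let all $\mu_i=1$ and all $V_i=V+q_\omega$, with $\omega$ as in (i). Take any sign-changing solution $W$ of $-\Delta W+(V+q_\omega)W=W^3$. Distribute its nodal domains among the $d$ species, so that each species gets at least one and none gets domains of both signs. Let $U_i$ be $|W|$ on the domains of species $i$ and zero elsewhere. Each $U_i$ is a subsolution, and $\hat U_i$ is $\pm W$ minus twice a sum of other components. Hence $U$ is a full state and persists. This is a non-radial counterpart of \cite{TV}.

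\begin{rem}\rm
In (i), ``almost every'' cannot be replaced by ``every''. Let $\Omega=\R^n$, $d=2$ and $\mu_i=1$. Let $W$ be a radial solution of $-\Delta W+W=W^3$ which is positive in a ball $B_\ell$ and negative outside it \cite{BW}. Take $V_2=1$ and $V_1=1+g(x_1)$, where $g$ is smooth, nondecreasing, zero for $x_1\le\ell$ and equal to $1$ for large $x_1$. Then $(W^+,W^-)$ is a full state. Testing \eqref{S} with $\partial_1u_i$ and summing gives $\int g'(x_1)u_1^2=0$. So there is no positive solution for any $\Lambda$.
\end{rem}

For two species there is an explicit criterion. The linearization of \eqref{W} at $W$ is
$$L:=-\Delta+(V_1-3\mu_1W^2)\one_{\{W>0\}}+(V_2-3\mu_2W^2)\one_{\{W<0\}}.$$
If $\Omega=\R^n$, let $\mathfrak g$ be the space of infinitesimal rigid motions $X$ with $X\cdot\nabla V_1=X\cdot\nabla V_2=0$. Otherwise let $\mathfrak g=\{0\}$. We call $W$ \emph{nondegenerate} if the kernel of $L$ in $H^1_0(\Omega)$ is $\{X\cdot\nabla W:X\in\mathfrak g\}$.

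\begin{theorem}\label{main2}
Let $d=2$, and let $W$ be a nondegenerate sign-changing solution of \eqref{W}. Then $(W^+,W^-)$ persists.
\end{theorem}

The nodal set may be singular or unbounded, and may reach $\partial\Omega$. The theorem applies, for instance, to the nondegenerate non-radial solutions of the autonomous equation in \cite{AMW}. In bounded domains it may overlap with \cite{D}, and we claim no priority for that case. For regular interfaces we can also count the solutions.

\begin{theorem}\label{main3}
Let $d=2$, and let $W$ be a sign-changing solution of \eqref{W} with $\ker L=\{0\}$. Assume that $\Gamma:=\{x\in\Omega:W(x)=0\}$ is compact and that $\nabla W\neq0$ on $\Gamma$. There is a neighbourhood of $(W^+,W^-)$ in $H$ which, for all large $\Lambda$, contains exactly one positive solution of \eqref{S}. This solution is nondegenerate and has the same Morse index as $W$.
\end{theorem}

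Let us describe the proofs. A Ljapunov--Schmidt reduction of \eqref{S} would need an ansatz and a linear theory near every singular point of the interface. We avoid both by reducing only the limit problem. Its energy is semiconvex along the geodesics of the tree formed by the coordinate half-axes; this kind of convexity was used for competing species by Wang \& Zhang \cite{WZ}. After penalizing finitely many quadratic moments, every state becomes a strict local minimizer, and the limit problem reduces to a Lipschitz equation $\Phi(\xi)=0$ in $\R^m$. The multipliers of these moments only change the potentials. Therefore the known compactness theory applies along a homotopy which transfers the Brouwer degree of $\Phi$ to \eqref{S}. The area formula then gives Theorem \ref{main}. Degree arguments for strong competition go back to Dancer \& Du \cite{DD}, in the Lotka--Volterra case. For Theorem \ref{main3} we show that all the nearby solutions have the same Morse index, so that the degree counts them. This uses the harmonic approximation method of K. Wang \cite{Wa}. We do not know whether uniqueness holds when the nodal set is singular.

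Sections \ref{sec2}, \ref{sec3} and \ref{sec4} prove the three theorems in turn. Appendix \ref{app1} states the compactness results we use, and Appendix \ref{app2} proves Proposition \ref{flat}.

\smallskip
{\em Notation.} On $H$ we use the norm $\|z\|^2:=\sum_i\int(|\nabla z_i|^2+V_iz_i^2)$, and $|z|$ is the pointwise Euclidean norm. The mean of $g$ over a set $D$ is $\langle g\rangle_D$. We pass to subsequences without relabelling.

\section{Proof of Theorem \ref{main}}\label{sec2}

\subsection{An inequality for segregated states}
If $\|q\|_\infty\le V_0/2$, a \emph{$q$-state} is a state for the potentials $V_i+q$. Put
$$J(z):=\frac12\|z\|^2-\frac14\sum_i\mu_i\int(z_i^+)^4,\qquad J_q(z):=J(z)+\frac12\int q|z|^2 .$$
By density, \eqref{state} can be tested with nonnegative functions in $H^1_0(\Omega)$. Testing both inequalities for a $q$-state $Z$ with $Z_i$ gives
\beq\label{neh}
\int|\nabla Z_i|^2+(V_i+q)Z_i^2=\mu_i\int Z_i^4 .
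\eeq
Moreover $-\Delta Z_i\le\mu_iZ_i^3$ and $n\le 3$, so Moser iteration bounds $\|Z\|_\infty$ in terms of $\|Z\|$.

For $Z,Z'\in\Sigma$ let $\rho=\rho(Z,Z'):=\sum_i|Z_i-Z_i'|$. Note that $\rho=|\hat Z_i'-Z_i|$ on $\{Z_i>0\}$.

\begin{lemma}\label{convex}
There are $\kappa,C>0$ such that, for every $q$-state $Z$ and every $Z'\in\Sigma$,
$$J_q(Z')-J_q(Z)\ge2\kappa\|\rho\|_{H^1}^2-C\int(|Z|^2+\rho^2)\rho^2 .$$
\end{lemma}
\begin{proof}
In this proof $f_i$ refers to the potential $V_i+q$. Let $F(Z):=\sum_i\int_0^{Z_i}f_i$. Almost everywhere on $\{Z_i>0\}$ we have $|\nabla Z'|=|\nabla\hat Z_i'|$ and $|\nabla\rho|=|\nabla(\hat Z_i'-Z_i)|$. On $\{Z=0\}$ we have $|\nabla Z'|=|\nabla\rho|$. Hence
$$\frac12\int\big(|\nabla Z'|^2-|\nabla Z|^2\big)=\frac12\int|\nabla\rho|^2+\sum_i\int\nabla Z_i\cdot\nabla(\hat Z_i'-Z_i).$$
The linear map $z\mapsto\hat z$ is symmetric. Testing the second inequality of \eqref{state} with $Z_i'$ and using \eqref{neh}, we get
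$$\sum_i\int\nabla Z_i\cdot\nabla(\hat Z_i'-Z_i)\ge\sum_i\int f_i(Z_i)(\hat Z_i'-Z_i).$$
At each point, $Z$ and $Z'$ lie on the union of two half-axes. Unfold this union to a line with abscissa $s$. There $F$ is a $C^{1,1}$ function of $s$ whose second derivative is at most $Cs^2-V_0/2$. By Taylor's formula,
$$F(Z')-F(Z)-\sum_if_i(Z_i)(\hat Z_i'-Z_i)\le-\frac{V_0}4\rho^2+C(|Z|^2+\rho^2)\rho^2 .$$
The three displays give the result.
\end{proof}

\subsection{The choice of the moments}
For $m\in\mathbb N$ define $P:H\to\R^m$ by $P_j(z):=\frac12\int\zeta_j|z|^2$. This map is smooth and weakly continuous, and $J_{q_c}=J+c\cdot P$ for $c\in\R^m$.

We call a pair $(m,K)\in\mathbb N^2$ \emph{admissible} for a state $U$ if there are $\kappa>0$ and $r_0\in(0,V_0/2)$ such that
\beq\label{key}
J_q(Z')-J_q(Z)\ge\kappa\|\rho\|_{H^1}^2-\frac K4|P(Z')-P(Z)|^2
\eeq
whenever $Z$ is a $q$-state, $Z'\in\Sigma$, and $\|q\|_\infty$, $\|Z-U\|$, $\|Z'-U\|$ are less than $r_0$.

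\begin{lemma}\label{adm}
Every state has an admissible pair.
\end{lemma}
\begin{proof}
Take $\kappa$ from Lemma \ref{convex}. Suppose that \eqref{key} fails for $m=K=k$ and $r_0=1/k$, for all large $k$. We omit the index $k$. Then $t:=\|\rho\|_{H^1}$ is positive and tends to $0$, and
\beq\label{fail}
\kappa t^2+\frac k4|P(Z')-P(Z)|^2<C\int(|Z|^2+\rho^2)\rho^2 .
\eeq
We may assume that $\rho/t\to\rho_\infty$ weakly in $H^1$, strongly in $L^2_{loc}$ and a.e. Since $Z\to U$ in $L^4$, the right side of \eqref{fail} is $t^2(C\int|U|^2\rho_\infty^2+o(1))$. Therefore $|U|\rho_\infty\not\equiv0$, and $g:=(|Z'|^2-|Z|^2)/t$ satisfies $\int\zeta_jg\to0$ for every $j$.

Let $x$ be a Lebesgue point of $\hat U_i$ with $\hat U_i(x)>0$. Since $-\Delta\hat Z_i\ge-C$, for a.e. $y$ near $x$ we have $\hat Z_i(y)\ge\langle\hat Z_i\rangle_{B_s(y)}-Cs^2$. Fixing $s$ small, we find a ball around $x$ on which $Z_i>0$ a.e., for all large $k$. On this ball $h:=\hat Z_i'-Z_i$ satisfies $|h|=\rho$ and $g=(2Z_i+h)h/t$, and $h/t$ is bounded in $H^1$. Countably many such balls cover almost all of $\{U\ne0\}$.

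We also have $|g|\le(|Z|+|Z'|)\rho/t$ everywhere, and the right side tends to $2|U|\rho_\infty$ in $L^1_{loc}$. Thus a subsequence of $g$ converges a.e. and in $L^1_{loc}$ to a function $g_\infty$ with $|g_\infty|=2|U|\rho_\infty$. But $g_\infty$ is orthogonal to all the $\zeta_j$, so it is zero. This is a contradiction.
\end{proof}

\subsection{The penalized problem}
Fix a full state $U$ and an admissible pair $(m,K)$. Set
$$p(z):=P(z)-P(U),\qquad \B:=\{z\in H:\|z-U\|<r\}.$$
The radius $r<\min_i\|U_i\|$ is taken small, depending on $U,m,K$. In particular, for $z\in\overline\B$ and $|\xi|\le r$ we may assume that $\|z^+-U\|<r_0$, and that $\|q_c\|_\infty<r_0$ for $c=K(p(z)-\xi)$.

To gain compactness we cut off the quartic terms. For $R\in(0,\infty]$ and $\xi\in\R^m$ define
\begin{gather*}
\mathcal C(z):=\frac\Lambda4\sum_{i\ne j}a_{ij}\int_{\Omega\cap B_R}z_i^2z_j^2,\qquad
E(z):=\frac12\|z\|^2-\frac14\sum_i\mu_i\int_{\Omega\cap B_R}(z_i^+)^4+\mathcal C(z),\\
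E^\xi(z):=E(z)+\frac K2|p(z)-\xi|^2 .
\end{gather*}
These functionals are $C^2$. If $R<\infty$, their gradients are compact perturbations of the identity. A critical point $z\in\overline\B$ of $E^\xi$ is nonnegative, as one sees by testing with $z_i^-$. In $\Omega\cap B_R$ it solves the equations in \eqref{S} with potentials $V_i+q_c$, where $c=K(p(z)-\xi)$. The corresponding limit problem is
\beq\label{lim}
Z\in\overline\B\ \hbox{ is a $q_c$-state, with }\ c=K(p(Z)-\xi).
\eeq

\begin{lemma}\label{comp}
Let $\Lambda_k\to\infty$ and $R_k\to\infty$, where $R_k=\infty$ is allowed. Let $\xi^k\to\xi$ with $|\xi^k|\le r$, and let $z^k\in\overline\B$ be critical points of $E^{\xi^k}$. Then a subsequence converges in $H$ to a solution of \eqref{lim}, and $\mathcal C(z^k)\to0$ along it.
\end{lemma}
\begin{proof}
The $z^k$ are uniformly bounded, by Moser iteration. Their weak limit $Z$ solves \eqref{lim}, by Theorem \ref{known} and Lemma \ref{classS}. Test the equations with $z^k$, subtract \eqref{neh}, and use the Brezis--Lieb lemma. This gives
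$$\|z^k-Z\|^2+4\mathcal C(z^k)\le C\|z^k-Z\|^4+o(1).$$
Since $\|z^k-Z\|\le2r$ and $r$ is small, the left side tends to $0$.
\end{proof}

\begin{lemma}\label{lip}
Let $Z,Z'$ solve \eqref{lim} with parameters $\xi,\xi'$ of norm at most $r$. Then
$$\|\rho(Z,Z')\|_{H^1}+|p(Z')-p(Z)|\le C|\xi'-\xi| .$$
In particular \eqref{lim} has at most one solution, and for $\xi=0$ this solution is $U$.
\end{lemma}
\begin{proof}
Let $b:=p(Z')-p(Z)$. Add \eqref{key} to the same inequality with $Z$ and $Z'$ exchanged. The sum of the left sides is $(c-c')\cdot b=K(\xi'-\xi)\cdot b-K|b|^2$. Hence $2\kappa\|\rho\|_{H^1}^2+\frac K2|b|^2\le K|\xi'-\xi||b|$.
\end{proof}

\subsection{The degree of the penalized problem}

\begin{lemma}\label{one}
There is $\gamma>0$ such that, for all large $\Lambda$ and all large finite $R$,
$$E^0>J(U)+2\gamma\ \hbox{ on }\partial\B,\qquad \deg(\nabla E^0,\B,0)=1 .$$
\end{lemma}
\begin{proof}
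We first claim that, if $\Lambda_k,R_k\to\infty$ and $z^k\in\overline\B$, then
\beq\label{low}
\limsup E^0(z^k)\le J(U)\quad\Longrightarrow\quad z^k\to U\ \hbox{ in }H,\quad \mathcal C(z^k)\to0 .
\eeq
Let $z$ be a weak limit. Since $\mathcal C(z^k)$ is bounded, $z_iz_j=0$ for $i\neq j$, so $z^+\in\Sigma$. Put $I:=J+\frac K2|p|^2$, so that $E^0\ge I+\mathcal C$. As $r$ is small,
\begin{align*}
I(z^k)&\ge I(z)+\tfrac14\|z^k-z\|^2+o(1),\\
I(z)&\ge I(z^+)+\tfrac14\|z^-\|^2,\\
I(z^+)&\ge J(U)+\kappa\|\rho(U,z^+)\|_{H^1}^2 .
\end{align*}
The first inequality follows from the Brezis--Lieb lemma, the second from $p(z)=p(z^+)+P(z^-)$, and the third from \eqref{key}. Together they prove \eqref{low}. The existence of $\gamma$ follows at once.

Let $\mathcal O_\eta:=\{z\in\B:E^0(z)\le J(U)+\eta\}$. Fix $\eta\in(0,\gamma)$. If $\Lambda$ and $R$ are large, then $U\in\mathcal O_\eta$. By Lemmas \ref{comp} and \ref{lip}, all the critical points of $E^0$ in $\overline\B$ then have energy less than $J(U)+\eta$. Hence the negative gradient flow deforms $\mathcal O_\gamma$, within itself, into $\mathcal O_\eta$. Also, by the Poincar\'e--Hopf formula \cite[Chapter II]{Ch}, the degree in the statement is the Euler characteristic of $\mathcal O_\gamma$. It remains to contract $\mathcal O_\eta$ inside $\mathcal O_\gamma$, for some small $\eta$.

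We use the following three homotopies in succession, each with $t\in[0,1]$:
$$z_i^+-(1-t)z_i^-,\qquad \Big(z_i^+-t\sum_{j\ne i}z_j^+\Big)^+,\qquad \Big((1-t)\widehat{(z^+)}_i+t\hat U_i\Big)^+ .$$
They join $z$ to $U$, are continuous in $H$, fix $U$, and do not depend on $\Lambda$ or $R$. The first two do not increase $|z_i|$ at any point. The third takes values in $\Sigma$, because $\hat y_i+\hat y_j\le0$ for $y\ge0$ and $i\ne j$. So $\mathcal C$ never exceeds $\mathcal C(z)$.

By \eqref{low}, both $\|z-U\|$ and $\mathcal C(z)$ are as small as we wish on $\mathcal O_\eta$, provided $\eta$ is small and $\Lambda,R$ are large. The functionals $E^0-\mathcal C$ are uniformly Lipschitz on $\B$, and their value at $U$ tends to $J(U)$. Hence the three homotopies stay in $\mathcal O_\gamma$.
\end{proof}

\subsection{The reduced problem}
Choose $\delta\in(0,r]$ so that $|E^\xi-E^0|<\gamma/2$ on $\overline\B$ for $|\xi|\le\delta$. If $\Lambda$ and $R<\infty$ are large, the minimum of $E^\xi$ over $\overline\B$ is attained in $\B$. By Lemmas \ref{comp} and \ref{lip}, problem \eqref{lim} therefore has exactly one solution $U_\xi$, and $\xi\mapsto p(U_\xi)$ is Lipschitz. For an $m\times m$ matrix $A$ define
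$$\Phi_A(\xi):=\xi-Ap(U_\xi),\qquad\Phi:=\Phi_{\rm Id}.$$
Note that $U_\xi$ is a $q_c$-state with $c=-K\Phi(\xi)$.

\begin{proposition}\label{red}
Suppose that $0$ is an isolated zero of $\Phi_A$, with nonzero Brouwer index. Then for all large $\Lambda$ there is a positive solution $u_\Lambda$ of \eqref{S} with potentials $V_i+q_{c_\Lambda}$, where
$$c_\Lambda=K({\rm Id}-A)p(u_\Lambda),$$
and $u_\Lambda\to U$ in $H$. In particular, if the hypothesis holds for $\Phi$, then $U$ persists.
\end{proposition}
\begin{proof}
Decrease $\delta$ so that $0$ is the only zero of $\Phi_A$ in $\overline B_\delta$. For $R<\infty$ and $t\in[0,1]$ define, on $\overline\B\times\overline B_\delta$,
\beq\label{hom}
\mathcal F_t(z,\xi):=\Big(\nabla E^{t\xi}(z),\ \Phi_A(\xi)+tA\big(p(U_{t\xi})-p(z)\big)\Big).
\eeq
Consider zeros $(z^k,\xi^k)$ of $\mathcal F_{t_k}$, with $\Lambda_k,R_k\to\infty$, $t_k\to t$ and $\xi^k\to\xi$. By Lemmas \ref{comp} and \ref{lip}, $z^k\to U_{t\xi}$. The second equation then gives $\Phi_A(\xi)=0$. Thus $\xi=0$ and $z^k\to U$. For large $\Lambda$ and $R$ there are therefore no zeros on the boundary. By the product formula and Lemma \ref{one},
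\beq\label{deg}
\deg(\mathcal F_1,\B\times B_\delta,0)=\deg(\mathcal F_0,\B\times B_\delta,0)=\deg(\Phi_A,B_\delta,0)\ne0 .
\eeq
A zero of $\mathcal F_1$ is a critical point $z$ of $E^\xi$ with $\xi=Ap(z)$. Keep $\Lambda$ fixed and let $R\to\infty$. A weak limit $(u_\Lambda,\xi_\Lambda)\in\overline\B\times\overline B_\delta$ of such zeros solves the same equations with $R=\infty$. The components of $u_\Lambda$ are nonzero by the choice of $r$, and positive by the strong maximum principle. The compactness argument above also applies with $R_k=\infty$, and shows that $u_\Lambda\to U$.
\end{proof}

\subsection{The proof of Theorem \ref{main}: completed}
Part (ii) is Proposition \ref{red} with $A=0$. We prove (i).

The pairs $(\omega,U)$, with $U$ a state for the potentials $V_i+q_\omega$, form a closed subset of the Polish space $[-1,1]^{\mathbb N}\times H$. Let $\mathcal M_{m,K}$ be the set of those pairs for which $U$ is full and $(m,K)$ is admissible. It is relatively open, by the definition of admissibility. Let $\mathcal N$ be the set of $\omega$ for which there is $(\omega,U)\in\mathcal M_{m,K}$ such that $U$ is not isolated or does not persist. By Lemma \ref{adm}, it suffices to show that $\mathcal N$ is null for each $(m,K)$.

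First, $\mathcal N$ is measurable. For fixed $\Lambda$ and $s$, the existence of a nonnegative solution within distance $s$ of $U$ is a closed condition on $(\omega,U)$, by weak compactness. Failure of persistence means that, for some small rational $s$, this condition fails for arbitrarily large $\Lambda$. This defines a Borel set of pairs. The non-isolated pairs form a countable intersection of projections of Borel sets. Hence $\mathcal N$ is analytic, and so measurable.

Write $\omega=(\omega',\omega'')$ with $\omega'\in\R^m$. By Fubini's theorem we may fix $\omega''$ and consider only the corresponding section of $\mathcal M_{m,K}$. For a point $(\omega',U)$ of this section, construct $\B$, $\delta$, $U_\xi$ and $\Phi$ as above, with the potentials $V_i+q_\omega$. Put $G(\xi):=\omega'-K\Phi(\xi)$. Every nearby point $(\tilde\omega',\tilde U)$ of the section equals $(G(\xi_0),U_{\xi_0})$, where
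$$\xi_0:=p(\tilde U)-(\tilde\omega'-\omega')/K\in B_\delta .$$
By the uniqueness in \eqref{lim}, the reduced map of $\tilde U$ is, near the origin,
$$\tilde\Phi(\xi)=\Phi(\xi_0+\xi)-\Phi(\xi_0).$$

Countably many of these neighbourhoods cover the section. Each $G:B_\delta\to\R^m$ is Lipschitz. By Rademacher's theorem and the area formula, almost every $\tilde\omega'$ has the following property: each of these maps $G$ has an invertible differential at every preimage of $\tilde\omega'$. For such $\tilde\omega'$ and every $\tilde U$ above it, $0$ is an isolated zero of $\tilde\Phi$ with index $\pm1$. So $\tilde U$ persists, by Proposition \ref{red}.

Finally, a state $Z$ near $\tilde U$, for the same potentials, equals $\tilde U_\xi$ with $\xi=P(Z)-P(\tilde U)$. This $\xi$ is a small zero of $\tilde\Phi$, so $Z=\tilde U$. Thus $\tilde U$ is isolated. \qed

\section{Proof of Theorem \ref{main2}}\label{sec3}

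For $d=2$ we identify $Z\in\Sigma$ with $Z_1-Z_2\in H^1_0(\Omega)$, and $\rho$ is then the absolute value of the difference. Let $U=(W^+,W^-)$, and let $(m,K)$ be admissible. By unique continuation $W\ne0$ a.e. Define
$$T\varphi:=\Big(\int\zeta_jW\varphi\Big)_{j\le m},\qquad\hbox{so that}\quad T^*c=q_cW .$$
Apply \eqref{key} to $W$ and $W+t\varphi$, and let $t\to0$. We find that $L+KT^*T$ is coercive on $H^1_0(\Omega)$.

The function $W_\xi$ corresponding to $U_\xi$ solves \eqref{W} with potentials $V_i+q_c$, where $c=K(p(U_\xi)-\xi)$. By Lemma \ref{lip}, $\|W_\xi-W\|_{H^1}\le C|\xi|$. Suppose that $\xi\to0$ and $\xi/|\xi|\to\eta$. Since $W\ne0$ a.e., every weak limit $\varphi$ of $(W_\xi-W)/|\xi|$ solves
\beq\label{der}
(L+KT^*T)\varphi=KT^*\eta .
\eeq
This equation has a unique solution $\varphi_\eta$. Hence $\xi\mapsto p(U_\xi)$ is differentiable at $0$, with differential $\eta\mapsto T\varphi_\eta$.

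Let $\Pi$ be the orthogonal projection of $\R^m$ onto $T(\ker L)$, and take $A:={\rm Id}-\Pi/K$. We claim that $D\Phi_A(0)$ is invertible. If $\eta=AT\varphi_\eta$, then \eqref{der} becomes $L\varphi_\eta+T^*\Pi T\varphi_\eta=0$. Testing with $\ker L$ gives $\Pi T\varphi_\eta=0$. Thus $\varphi_\eta\in\ker L$, and so $T\varphi_\eta=\Pi T\varphi_\eta=0$. Therefore $\eta=0$.

Proposition \ref{red} now gives positive solutions $u_\Lambda\to U$ for the potentials $V_i+q_c$, with $c=c_\Lambda\in T(\ker L)$. If $\ker L=\{0\}$, we are done. Otherwise $\Omega=\R^n$, and by nondegeneracy $c=T(X\cdot\nabla W)$ for some $X\in\mathfrak g$ with $|X|\le C|c|$, in a fixed norm on $\mathfrak g$. The solution and its derivatives decay exponentially, so we can test the $i$-th equation with $X\cdot\nabla u_{\Lambda,i}$ and sum. Since ${\rm div}X=0$ and $X\cdot\nabla V_i=0$, we obtain
$$0=-\frac12\int(X\cdot\nabla q_c)|u_\Lambda|^2=c\cdot T(X\cdot\nabla W)+o(|c|^2)=(1+o(1))|c|^2 .$$
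Hence $c_\Lambda=0$ for large $\Lambda$. \qed

\section{Proof of Theorem \ref{main3}}\label{sec4}

We may assume that $a_{12}=1$. In the first two subsections, $(u,v)$ is a sequence of nonnegative critical points of $E$ which converges in $H$ to $(W^+,W^-)$, with $\Lambda\to\infty$ and with $R\to\infty$ or $R=\infty$. Put
$$w:=u-v,\qquad\eps:=\Lambda^{-1/4},\qquad b_1:=V_1-3\mu_1u^2\one_{B_R},\qquad b_2:=V_2-3\mu_2v^2\one_{B_R}.$$

\subsection{Monotonicity across the interface}
We work in a compact subset of $\Omega$. By Theorem \ref{known}, $u$ and $v$ are uniformly Lipschitz there. Integrating the equations over a ball gives
\beq\label{mass}
\int_{B_s(x)}\Lambda uv(u+v)\le Cs^{n-1}.
\eeq
Suppose that $t:=u(x)/\eps$ is larger than a suitable constant. On a ball of radius $cu(x)$ around $x$ we have $u\ge u(x)/2$, and so $\Delta v\ge\frac18\Lambda u(x)^2v$. By \eqref{mass} and subharmonicity, $v\le C\eps$ on the ball of half the radius. An exponential barrier and the interior gradient estimate then give, at $x$,
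\beq\label{decay}
\eps^{-1}v+|\nabla v|\le Ce^{-ct^2},\qquad|\Delta w|\le C+C\eps^{-1}e^{-ct^2}.
\eeq
The same holds with $u$ and $v$ exchanged. In particular $\min(u,v)\le C\eps$ and $uv\le C\eps^2$.

The next proposition is proved in Appendix \ref{app2}.

\begin{proposition}\label{flat}
If $x_k\to x\in\Gamma$, $s_k\to0$ and $s_k/\eps\to\infty$, then
$$\big\langle|\nabla w-\nabla W(x)|^2\big\rangle_{B_{s_k}(x_k)}\to0 .$$
\end{proposition}

\begin{lemma}\label{mono}
Let $D\Subset\Omega$ be a ball and $e$ a unit vector with $\partial_eW>0$ on $\overline D$. For every $M>0$ there is $c>0$ such that, for large $\Lambda$, in $D$ we have
$$\partial_eu\ge c\ \hbox{ if }w\ge-M\eps,\qquad-\partial_ev\ge c\ \hbox{ if }w\le M\eps,\qquad u,v\ge c\eps\ \hbox{ if }|w|\le M\eps .$$
\end{lemma}
\begin{proof}
It suffices to prove the bounds along a subsequence of any sequence of points $x_k\to x\in\overline D$. If $x\notin\Gamma$, they follow from \eqref{decay} and elliptic estimates. Let $x\in\Gamma$.

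Suppose that $w(x_k)/\eps\to+\infty$; the case $-\infty$ is symmetric. On the ball of radius $s_k=cw(x_k)$ around $x_k$, \eqref{decay} gives $s_k\Delta w\to0$ and $\nabla v\to0$. By Proposition \ref{flat} and interior estimates, $\nabla u(x_k)\to\nabla W(x)$.

Suppose instead that $w(x_k)/\eps$ is bounded. Then $\eps^{-1}(u,v)(x_k+\eps\,\cdot)$ converges in $C^1_{loc}$ to a nonnegative Lipschitz solution of
$$\Delta\bar u=\bar u\bar v^2,\qquad\Delta\bar v=\bar u^2\bar v\quad\hbox{in }\R^n .$$
By Proposition \ref{flat}, $\langle|\nabla(\bar u-\bar v)-\nabla W(x)|^2\rangle_{B_s}\to0$ as $s\to\infty$. If one component vanished, the other would be a nonnegative harmonic function, hence constant, which contradicts this limit. So both are positive. A positive solution with at most linear growth depends on one variable only \cite{Wa}. This variable must be $t=y\cdot\nabla W(x)$, and $\bar u-\bar v\to\pm\infty$ as $t\to\pm\infty$. By \eqref{decay}, $\bar v\to0$ at $+\infty$ and $\bar u\to0$ at $-\infty$. Both functions are strictly convex in $t$, so $\partial_e\bar u>0>\partial_e\bar v$.
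\end{proof}

\subsection{The linear theory}
The second variation of $E$ in the direction $(\phi,-\psi)$ is
$$Q(\phi,\psi):=\int|\nabla\phi|^2+|\nabla\psi|^2+b_1\phi^2+b_2\psi^2+\Lambda\one_{B_R}\big(v^2\phi^2+u^2\psi^2-4uv\phi\psi\big).$$
Let $Q_W$ be the quadratic form of $L$, and let $\iota$ be its Morse index, which is finite.

\begin{lemma}\label{local}
Let $D,e$ be as in Lemma \ref{mono}. Let $\Psi=(\phi,\psi)$ be a sequence in $H^1_0(D)^2$ which is bounded in $L^2$. Then $Q(\Psi)\ge-C$. If also $Q(\Psi)\le C$, then along a subsequence
$$\Psi\to(y\one_{\{W>0\}},y\one_{\{W<0\}})\ \hbox{ in }L^2,\qquad y\in H^1_0(D),\qquad\liminf Q(\Psi)\ge Q_W(y).$$
\end{lemma}
\begin{proof}
Fix $M$ large. We apply Lemma \ref{mono} in a slightly larger ball $D'$. On $D'\cap\{w>M\eps\}$ the function $g:=-\partial_ev$ satisfies
$$-\Delta g+(b_2+\Lambda u^2)g=2\Lambda uv\,\partial_eu+v\,\partial_eV_2\ge0 .$$
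There $b_2+\Lambda u^2\ge\eps^{-2}$, and $g>0$ on the rest of $D'$. Hence $\Delta g^-\ge\eps^{-2}g^-$ in $D'$, and so $g^-\le Ce^{-c/\eps}$ in $D$. The same argument applies to $\partial_eu$. Thus
$$\phi_0:=\partial_eu+\eps^3,\qquad\psi_0:=-\partial_ev+\eps^3$$
are positive in $D$. Differentiating the equations gives
\begin{align*}
-\Delta\phi_0+(b_1+\Lambda v^2)\phi_0-2\Lambda uv\psi_0&=h_1:=-u\,\partial_eV_1+\eps^3(b_1+\Lambda v^2-2\Lambda uv),\\
-\Delta\psi_0+(b_2+\Lambda u^2)\psi_0-2\Lambda uv\phi_0&=h_2:=v\,\partial_eV_2+\eps^3(b_2+\Lambda u^2-2\Lambda uv).
\end{align*}
By \eqref{decay}, $h_1=-u\,\partial_eV_1+O(\eps)$ where $w\ge-M\eps$. Where $w<-M\eps$, the term $\eps^3\Lambda v^2\ge M^2\eps$ dominates, so $h_1\ge0$. The symmetric statements hold for $h_2$.

We now make the ground state substitution $\sigma:=\phi/\phi_0$, $\tau:=\psi/\psi_0$. It gives
\beq\label{gs}
Q(\Psi)=\int\phi_0^2|\nabla\sigma|^2+\psi_0^2|\nabla\tau|^2+2\Lambda uv\phi_0\psi_0(\sigma-\tau)^2+h_1\phi_0\sigma^2+h_2\psi_0\tau^2 .
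\eeq
The last two terms are at least $-C|\Psi|^2$. This proves the lower bound.

Assume that $Q(\Psi)\le C$. Let $\vartheta$ be a smooth function with values in $[0,1]$, equal to $0$ on $(-\infty,-M]$ and to $1$ on $[M,\infty)$. Put
$$\varsigma:=\vartheta(w/\eps)\sigma+(1-\vartheta(w/\eps))\tau .$$
On the layer $\{|w|\le M\eps\}$ we have $\Lambda uv\phi_0\psi_0\ge c\eps^{-2}$. Therefore \eqref{gs} and Lemma \ref{mono} show that $\varsigma$ is bounded in $H^1_0(D)$, and that $\sigma-\tau\to0$ in $L^2$ of the layer. Let $\varsigma_\infty$ be a weak limit, and put $y:=\varsigma_\infty\partial_eW$. The functions $\phi_0,\psi_0$ are bounded. Locally uniformly off $\Gamma$, they converge to $\partial_eW\one_{\{W>0\}}$ and $\partial_eW\one_{\{W<0\}}$. Hence
\beq\label{good}
\phi\one_{\{w\ge-M\eps\}}\to y\one_{\{W>0\}},\qquad\psi\one_{\{w\le M\eps\}}\to y\one_{\{W<0\}}\qquad\hbox{in }L^2 .
\eeq

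To handle the remaining parts of $\Psi$, multiply the definition of $Q$ by $\eps^2$. On $\{w<-M\eps\}$ the resulting coupling term is at least $\frac12M^2\phi^2-8(u/\eps)^2\psi^2$. On this set $u/\eps$ is bounded and tends to $0$ off $\Gamma$. A symmetric bound holds on $\{w>M\eps\}$. On the layer, whose measure tends to $0$, the coupling term is at least $-C|\Psi|^2$. By \eqref{good}, all these negative contributions tend to $0$. It follows that $\phi\one_{\{w<-M\eps\}}$ and $\psi\one_{\{w>M\eps\}}$ tend to $0$ in $L^2$.

Finally, $L\partial_eW=h:=-W^+\partial_eV_1+W^-\partial_eV_2$. Lower semicontinuity in \eqref{gs} gives
$$\liminf Q(\Psi)\ge\int(\partial_eW)^2|\nabla\varsigma_\infty|^2+h\,\partial_eW\,\varsigma_\infty^2=Q_W(y).\qedhere$$
\end{proof}

\begin{proposition}\label{index}
For large $\Lambda$, the form $Q$ is nondegenerate and has Morse index $\iota$.
\end{proposition}
\begin{proof}
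Cover $\Gamma$ by finitely many balls $D_j$ with directions $e_j$, as in Lemma \ref{mono}. Take smooth functions with $\chi_0^2+\sum_{j\ge1}\chi_j^2=1$, where $\chi_j\in C_c^\infty(D_j)$ for $j\ge1$ and $\chi_0=0$ on a neighbourhood $\mathcal U\Subset\Omega$ of $\Gamma$.

\emph{Step 1: away from $\Gamma$.} By \eqref{decay}, $v<\Lambda^{-2}$ on $\partial\mathcal U\cap\{W>0\}$. Test the equation of $v$ with $g:=(v-\Lambda^{-2})^+\one_{\{W>0\}\setminus\mathcal U}$. This gives $\|g\|_{H^1}^2\le C\|g\|_4^4$. Since $\|g\|_4\to0$, we have $g=0$ for large $\Lambda$. So on $\{W>0\}\setminus\mathcal U$ the coefficients $\Lambda v^2$ and $\Lambda uv$ tend to $0$ uniformly, while $\Lambda u^2\to\infty$ locally uniformly. The symmetric statement holds on $\{W<0\}\setminus\mathcal U$.

Hence the conclusions of Lemma \ref{local} also hold for sequences $\Psi$ which vanish on $\mathcal U$, with $y\in H^1_0(\Omega)$ and with convergence weak in $L^2$ and strong in $L^2_{loc}$. If such a sequence has limit $y=0$, then $\int u^2\phi^2+v^2\psi^2\to0$, and so $Q(\Psi)\ge V_0\|\Psi\|_2^2-o(1)$.

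\emph{Step 2: the lower limit.} We have
$$Q(\Psi)=\sum_jQ(\chi_j\Psi)-\int\sum_j|\nabla\chi_j|^2|\Psi|^2,$$
and the same formula holds for $Q_W$. Let $\Psi$ be bounded in $L^2$, with $Q(\Psi)\le C$ and $\phi+\psi\rightharpoonup y$. Each $Q(\chi_j\Psi)$ is bounded below, hence also above. Lemma \ref{local} and Step 1 give $y\in H^1_0(\Omega)$ and
\beq\label{liminf}
\liminf Q(\Psi)\ge Q_W(y).
\eeq
They also show that $Q(\Psi)\ge V_0\|\Psi\|_2^2-o(1)$ if $y=0$.

\emph{Step 3: index plus nullity is at most $\iota$.} Otherwise there is a sequence with $\|\Psi\|_2=1$ and $Q(\Psi)\le0$, such that $\phi+\psi$ is $L^2$-orthogonal to the $\iota$ negative eigenfunctions of $L$. Its limit $y$ is orthogonal to them too, and $Q_W(y)\le0$. As $\ker L=\{0\}$, this forces $y=0$. Then $\liminf Q(\Psi)\ge V_0$, a contradiction.

\emph{Step 4: the index is at least $\iota$.} The following functions $y$ span a dense subspace of $H^1_0(\Omega)$. With each we associate a sequence $\Psi_y$.
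\begin{itemize}
\item If $y\in C_c^\infty(\{W>0\})$, take $\Psi_y=(y,0)$. If $y\in C_c^\infty(\{W<0\})$, take $\Psi_y=(0,y)$.
\item If $y=\varsigma\partial_eW$, with $e=e_j$ and $\varsigma\in C_c^\infty(D_j)$, take $\Psi_y=\varsigma(\partial_eu,-\partial_ev)$.
\end{itemize}
In each case the sum of the components of $\Psi_y$ tends to $y$ in $L^2$, and $Q(\Psi_y)\to Q_W(y)$. In the last case this follows from the identity
$$Q(\Psi_y)=\int\big((\partial_eu)^2+(\partial_ev)^2\big)|\nabla\varsigma|^2-\big(u\,\partial_eu\,\partial_eV_1+v\,\partial_ev\,\partial_eV_2\big)\varsigma^2 .$$
Apply \eqref{liminf} to $\Psi_y\pm\Psi_{y'}$. By the parallelogram identity, the associated bilinear forms converge as well. Hence $Q$ is eventually negative definite on a space of dimension $\iota$.
\end{proof}

\subsection{The proof of Theorem \ref{main3}: completed}
By Section \ref{sec3}, $D\Phi(0)$ is invertible. Consider \eqref{hom} with $A={\rm Id}$. By \eqref{deg}, the degree of $\mathcal F_1$ is $\pm1$ for large $\Lambda$ and large finite $R$. The zeros of $\mathcal F_1$ are the pairs $(z,p(z))\in\B\times B_\delta$ with $\nabla E(z)=0$, and they tend to $(U,0)$.

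At such a zero, the Schur complement in $D\mathcal F_1$ of the identity block of the $\xi$ variables is the Hessian of $E$. By Proposition \ref{index}, every zero is therefore nondegenerate, with Leray--Schauder index $(-1)^\iota$. Hence there is exactly one zero.

Now let $R=\infty$, and let $\B'\subset\B$ be a concentric open ball on which $|p|<\delta$. For large $\Lambda$ it contains a positive solution, by Theorem \ref{main2}. By Lemma \ref{comp}, all the positive solutions in $\B'$ tend to $U$ as $\Lambda\to\infty$. So they are nondegenerate with Morse index $\iota$, by Proposition \ref{index}. Their Hessians are compact perturbations of the identity, and hence invertible.

Fix a large $\Lambda$. At any given point of $H$, the gradient and the Hessian of $E$ converge in norm as $R\to\infty$, and the Hessians are uniformly Lipschitz on bounded sets. By the implicit function theorem, two distinct solutions in $\B'$ would give two distinct zeros of $\mathcal F_1$ for large finite $R$. This is impossible. \qed

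\appendix
\section{Auxiliary results}\label{app1}

The following theorem collects results of \cite{NTTV1,TT,SZ,STTZ}; see the last two papers for the local versions with $x$-dependent reaction terms. Part (c) is the doubling property which follows from Almgren's monotonicity formula for the system \cite{SZ}.

\begin{theorem}\label{known}
Let $z^k$ be nonnegative, uniformly bounded solutions of the equations in \eqref{S} in a ball $D$. Assume that $\Lambda_k\to\infty$ and that the potentials converge to $V_i$ in $C^1(\overline D)$.
\begin{itemize}
\item[(a)] The $z^k$ are locally uniformly Lipschitz. A subsequence converges, locally uniformly and in $H^1_{loc}$, to a limit $Z$. It satisfies $Z_iZ_j=0$ for $i\ne j$, and $-\Delta Z_i=f_i(Z_i)$ in $\{Z_i>0\}$.
\item[(b)] If $Z\not\equiv0$, then $\{Z=0\}$ is the union of a relatively closed set of Hausdorff dimension at most $n-2$ and a $C^1$ hypersurface. On this hypersurface $|\nabla Z|$ has equal nonzero limits from the two sides.
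\item[(c)] If $Z\not\equiv0$ and $D'\Subset D$, there are $C,s_0>0$ such that, along the subsequence,
$$\sup_{B_{2s}(x)}|z^k|\le C\sup_{B_s(x)}|z^k|\qquad\hbox{for }x\in D',\ s\le s_0\hbox{ and }k\hbox{ large}.$$
\end{itemize}
\end{theorem}

The next lemma is due to Dancer, Wang \& Zhang \cite{DWZ}. We include a proof which allows for the dependence on $x$.

\begin{lemma}\label{classS}
The limit $Z$ satisfies \eqref{state} in $D$.
\end{lemma}
\begin{proof}
The first inequality passes directly to the limit. For the second we may assume that $Z\not\equiv0$. Closed sets of dimension at most $n-2$ are removable for such inequalities among Lipschitz functions. So it suffices to work near a point of the hypersurface in (b). Let $Z_j$ and $Z_l$ be the components present on its two sides. If $j\ne l$, then (b) gives $-\Delta(Z_j-Z_l)=f_j(Z_j)-f_l(Z_l)$ near this point, and the second inequality follows for every $i$.

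It remains to exclude $j=l$. In that case $\sigma:=\sum_{i\ne j}z_i\to0$ uniformly near the point; we omit the index $k$. Testing the equations of these components with a cutoff shows that $\Lambda z_j^2\sigma\to0$ in $L^1_{loc}$. We claim that also $\Lambda z_j\sigma^2\to0$ in $L^1_{loc}$. Then $Z_j$ solves its equation across the hypersurface, contrary to the strong maximum principle.

The claim is clear on $\{z_j>\sigma\}$. For a point $x$ with $z_j(x)=\sigma(x)$, define $\ell=\ell(x)$ by
$$\ell\sqrt\Lambda\,\sup_{B_\ell(x)}|z|=1 .$$
Then $\ell\to0$ uniformly, because $Z_j>0$ a.e. By (c), $\Lambda|z|^2\le C\ell^{-2}$ on $B_{8\ell}(x)$. Harnack's inequality shows that $z_j$ and $\sigma$ are both comparable to $(\ell\sqrt\Lambda)^{-1}$ on $B_{4\ell}(x)$. With the gradient estimate, this gives
$$\frac1\ell\int_{B_{4\ell}(x)}|\nabla z_j|\le C\int_{B_\ell(x)}\Lambda z_j^2\sigma .$$

Fix a nonnegative cutoff $\eta$ supported near the point. Choose finitely many disjoint balls $B_{\ell_\alpha}(x_\alpha)$ of this kind whose triples cover $\{z_j=\sigma\}\cap{\rm supp}\,\eta$. Let $\chi_\alpha$ equal $1$ on $B_{3\ell_\alpha}(x_\alpha)$ and vanish outside $B_{4\ell_\alpha}(x_\alpha)$, with $0\le\chi_\alpha\le1$ and $|\nabla\chi_\alpha|\le C/\ell_\alpha$. Put $\chi:=1$ on $\{z_j\le\sigma\}$ and $\chi:=\max_\alpha\chi_\alpha$ elsewhere. Then $\eta\chi$ is Lipschitz, and $\int\eta|\nabla z_j||\nabla\chi|\to0$ by the last display. On the support of $\eta\chi$ we have $z_j\le C\sigma$, so its measure tends to $0$. Testing the equation of $z_j$ with $\eta\chi$ proves the claim.
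\end{proof}

\section{Proof of Proposition \ref{flat}}\label{app2}

We follow the harmonic approximation idea of \cite{Wa}. All balls are centred at $x_k$, and $\eps\le s\le s_0$, with $s_0$ small. Testing the equation of $u$ with a cutoff times $(C\eps-u)^+$, and using \eqref{mass}, gives $\int_{B_s\cap\{u<C\eps\}}|\nabla u|^2\le C'\eps s^{n-1}$. The same holds for $v$. Since $\min(u,v)\le C\eps$, the Lipschitz bound and \eqref{mass} yield
\beq\label{small}
\big\langle|\nabla u||\nabla v|+\Lambda u^2v^2\big\rangle_{B_s}\le C(\eps/s)^{1/2}.
\eeq

Let $\pi(s):=\langle\nabla w\rangle_{B_s}$ and $\mathsf e(s):=\langle|\nabla w-\pi(s)|^2\rangle_{B_s}$. We claim that there are $\theta\in(0,\frac12)$ and $\eta_0,C>0$, independent of $k$ and $s$, such that
\beq\label{exc}
\mathsf e(s)\le\eta_0,\ \ |\pi(s)|\ge\tfrac12|\nabla W(x)|\quad\Longrightarrow\quad\mathsf e(\theta s)\le\tfrac14\mathsf e(s)+C\big(s+(\eps/s)^{1/2}\big).
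\eeq
Choose $\theta$ so that every harmonic function satisfies $\mathsf e(\theta s)\le\frac18\mathsf e(s)$. If the claim fails, there is a sequence for which $\mathsf e:=\mathsf e(s)\to0$, $s+(\eps/s)^{1/2}=o(\mathsf e)$ and $\mathsf e(\theta s)>\frac14\mathsf e$.

Rescale to the unit ball, dividing $u$ and $v$ by $s$. Write $w=\ell+\sqrt{\mathsf e}\,y$, where $\ell$ is affine with gradient $\pi=\pi(s)$ and $y$ has mean zero. Then $y\rightharpoonup y_\infty$ in $H^1$, and $w-\ell\to0$ uniformly. To reach a contradiction it suffices to show that $y_\infty$ is harmonic and that the convergence is strong in $H^1_{loc}$. By \eqref{decay}, $\Delta y\to0$ uniformly on the sets where $|\ell|$ is bounded below by a positive constant. This settles the case $|\ell(0)|\to\infty$. Otherwise we may assume that $\ell$ converges, and $y$ then converges in $C^1_{loc}$ away from the limit hyperplane $\{\ell=0\}$.

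Put $S(g):=\nabla g\otimes\nabla g-\frac12|\nabla g|^2\,{\rm Id}$. In the rescaled variables, the tensor $S(u)+S(v)-\frac12\Lambda u^2v^2\,{\rm Id}$ has divergence $O(s)$. By \eqref{small}, it differs from $S(w)$ by $o(\mathsf e)$ in $L^1$. Moreover
$$S(w)\pi=\tfrac12|\pi|^2\pi+\sqrt{\mathsf e}\,|\pi|^2\nabla y+\mathsf e\,S(y)\pi .$$
Hence, for test functions $\zeta$ bounded in $C^1$,
\beq\label{inner}
\int\big(|\pi|^2\nabla y+\sqrt{\mathsf e}\,S(y)\pi\big)\cdot\nabla\zeta=o(\sqrt{\mathsf e}).
\eeq
In particular $y_\infty$ is harmonic.

Next let $\eta\in C_c^\infty(B_1)$, and test the two equations with $u\eta$ and $v\eta$. By \eqref{small} and the bound $uv\le C\eps/s$, we get $\int\nabla w\cdot\nabla(w\eta)=o(\mathsf e)$. That is,
$$\int\nabla y\cdot\nabla(\ell\eta)+\sqrt{\mathsf e}\int\nabla y\cdot\nabla(y\eta)=o(\sqrt{\mathsf e}).$$
Comparing this with \eqref{inner} for $\zeta=\ell\eta$, we find
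$$|\pi|^2\int\nabla y\cdot\nabla(y\eta)=\int S(y)\pi\cdot\nabla(\ell\eta)+o(1).$$
Both integrals vanish when $y$ is replaced by the harmonic function $y_\infty$. Let $\mathfrak m$ be the weak limit of $\nabla(y-y_\infty)\otimes\nabla(y-y_\infty)$. It is a positive semidefinite matrix measure supported on $\{\ell=0\}$, and the last identity gives
$$\tfrac32|\pi|^2\,{\rm tr}\,\mathfrak m=\mathfrak m\pi\cdot\pi\le|\pi|^2\,{\rm tr}\,\mathfrak m .$$
Thus $\mathfrak m=0$, which proves \eqref{exc}.

Since $w\to W$ in $H^1_{loc}$ and $W\in C^2$, we have $\mathsf e(s_0)+|\pi(s_0)-\nabla W(x)|^2\le Cs_0^2+o(1)$. Iterate \eqref{exc} over the radii $\theta^js_0\ge s_k$, using $|\pi(\theta s)-\pi(s)|\le C\sqrt{\mathsf e(s)}$. This gives
$$|\pi(\theta^js_0)-\nabla W(x)|+\sum_{i\le j}\sqrt{\mathsf e(\theta^is_0)}\le C\big(\sqrt{s_0}+(\eps/s_k)^{1/4}\big)+o(1).$$
If $s_0$ is small and $k$ is large, this bound keeps the hypotheses of \eqref{exc} valid at each step. Take the last such $j$, let $k\to\infty$, and then let $s_0\to0$. \qed

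\end{document}
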